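\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\dF}{\frac{\delta F}{\delta m}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{assum}[thm]{Assumption}
\numberwithin{equation}{section}

\title{Convergence of Mean-Field Langevin Dynamics\\ by One Change of Measure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hu, Ren, \v{S}i\v{s}ka and Szpruch proved that the mean-field Langevin dynamics of a convex function of measures converges, in the 2-Wasserstein metric, to the minimiser of the free energy. We give a short and self-contained proof of their theorem, for every noise level and every initial law with a finite second moment. Girsanov's theorem and Liouville's formula show that the error made by the marginal laws in an integration by parts formula is square integrable in time. Every limit point is therefore a Gibbs measure, and convexity identifies it as the minimiser. The proof uses no density of the marginal laws, no entropy dissipation identity, and no logarithmic Sobolev, transport or HWI inequality. The existence of the minimiser is part of the conclusion.
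\end{abstract}

\section{Introduction}

A neural network with one hidden layer depends linearly on the empirical law of its neurons. A convex loss thus becomes a convex function $F$ on the space of probability measures. When the network is wide, its training by noisy gradient descent is modelled by the \emph{mean-field Langevin equation}
\begin{equation}\label{eq:mfl}
\dd X_t=-\Big(D_mF(m_t,X_t)+\frac{\sigma^2}{2}\nabla U(X_t)\Big)\dd t+\sigma\,\dd W_t,
\qquad m_t:=\mathrm{Law}(X_t).
\end{equation}
Here $\sigma>0$, $U$ is a confining potential, and $W$ is a $d$-dimensional Brownian motion independent of $X_0$. The main theorem of Hu, Ren, \v{S}i\v{s}ka and Szpruch \cite[Theorem 2.11]{HRSS} states that $m_t$ converges to the minimiser of the \emph{free energy}
\[
V^\sigma(m):=F(m)+\frac{\sigma^2}{2}H(m),
\]
where $H$ is the entropy relative to $e^{-U(x)}\dd x$. It requires no smallness of the interaction. Our purpose is to prove this theorem by simpler means.

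The idea is visible in the classical equation $\dd X_t=-\nabla f(X_t)\dd t+\sqrt2\,\dd W_t$. Its Gibbs measure, with density proportional to $e^{-f}$, can be recognised in two ways:
\begin{enumerate}[i)]
\item it minimises $\int f\,\dd m+\int m\log m\,\dd x$;
\item it satisfies $\int(\nabla\cdot v-\nabla f\cdot v)\,\dd m=0$ for all test vector fields $v$.
\end{enumerate}
Earlier proofs start from the first description and differentiate the free energy along the flow. This calls for information on the density of $m_t$ and on its gradient. We start from the second description, which makes sense for every measure and passes to the limit without effort. We show that the mean-field analogue of the integral in ii), evaluated at $m_t$, is square integrable in time. Compactness and convexity then finish the proof.

\subsection{Organisation of the Paper}

Section \ref{sec:lit} compares the argument with earlier ones, and Section \ref{sec:calc} fixes notation. The theorem and the two propositions behind it are stated in Section \ref{sec:main}, and Section \ref{sec:nn} records the standard example. Sections \ref{sec:free}--\ref{sec:conv} contain the whole proof. The Appendix states the textbook results that we quote: well-posedness of \eqref{eq:mfl}, Girsanov's theorem and Liouville's formula.

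\subsection{Contributions and Literature Review}\label{sec:lit}

Mei, Montanari and Nguyen \cite{MMN} proved weak convergence for the square loss. The general theorem of \cite{HRSS} rests on the dissipation identity, which expresses $\frac{\dd}{\dd t}V^\sigma(m_t)$ through a relative Fisher information. That identity is derived there from parabolic regularity, F\"ollmer's estimates and time reversal. Convergence is then obtained from LaSalle's principle, the HWI inequality, and a bound on the Fisher information that uses Malliavin calculus.

The shortest earlier argument known to us was found independently by Nitanda, Wu and Suzuki \cite{NWS} and by Chizat \cite{Chizat}. It was refined by Chen, Ren and Wang \cite{CRW}, and it is still the one quoted in recent work such as \cite{WC}. Its last step, an ``entropy sandwich'' followed by Gronwall's lemma, takes a few lines. To yield the theorem of \cite{HRSS}, however, it needs five inputs:
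\begin{enumerate}[i)]
\item the existence of a minimiser, and the necessity of the first order condition \cite[Proposition 2.5]{HRSS};
\item the finiteness of $H(m_t)$ for $t>0$ \cite[Proposition 4.6]{CRW};
\item the dissipation identity, which \cite{Chizat,CRW} justify by the theory of Wasserstein gradient flows \cite{AGS};
\item a uniform logarithmic Sobolev inequality, obtained from a criterion for non-convex $U$, such as \cite{CGWu}, and the perturbation lemma of \cite{HS};
\item the Otto--Villani theorem \cite{OV}, to pass from entropy to the Wasserstein distance.
\end{enumerate}
The present proof uses none of these. The role of ii) and iii) is taken by Lemma \ref{lem:key}, whose proof fills half a page, together with It\^o's formula. The role of iv) and v) is taken by a moment estimate, and i) comes out at the end. The logarithmic Sobolev route does give more, namely an exponential rate. Our result, like \cite[Theorem 2.11]{HRSS}, carries no rate.

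Several ingredients are borrowed. Apart from its treatment of the initial law, Lemma \ref{lem:key} is an integrated form of the evidence lower bound for generative diffusions of Huang, Lim and Courville \cite[Theorem 3]{HLC}, who also point out the interpretation by Jacobians \cite[Remark 1]{HLC}. Related formulae appear earlier in stochastic control \cite{Pavon} and as fluctuation relations \cite{CG}. The shift by which we handle the initial law is a simple coupling by change of measure, in the spirit of \cite{ATW}. The functionals $A_v$ below are those that define Stein discrepancies \cite{GM}. Identifying limit points from a finite total dissipation is also a familiar scheme, see \cite{Tugaut,Bashiri,CGW}, where the dissipation is supplied by PDE or gradient flow theory.

Our contribution is to see that Lemma \ref{lem:key}, applied to the explicit vector field \eqref{eq:choice}, gives all the dissipation that the theorem needs. The entropy of $m_t$ then never has to be considered. We have not found this argument in the literature.

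\subsection{Calculus on the Space of Probability Measures}\label{sec:calc}

We write $\cP$ for the probability measures on $\R^d$, with the weak topology, and $\cP_2$ for those with a finite second moment, with the Wasserstein distance $\cW_2$. A subset of $\cP_2$ with uniformly integrable second moments is relatively compact \cite[Proposition 7.1.5]{AGS}. The relative entropy is $H(m|\mu):=\int\log\frac{\dd m}{\dd\mu}\,\dd m$ if $m\ll\mu$, and $+\infty$ otherwise. By Jensen's inequality it is positive unless $m=\mu$. We set $H(m):=H(m|e^{-U}\dd x)$.

As in \cite{HRSS}, a function $F:\cP\to\R$ is of class $\mathcal C^1$ if some bounded continuous $\dF:\cP\times\R^d\to\R$ satisfies
\begin{equation}\label{eq:der}
F(m')-F(m)=\int_0^1\!\int_{\R^d}\dF\big(m+\lambda(m'-m),x\big)\,(m'-m)(\dd x)\,\dd\lambda
\qquad\text{for all } m,m'\in\cP.
\end{equation}
Its intrinsic derivative is $D_mF:=\nabla\dF$. Gradients and divergences act on the space variable, and $C$ denotes a constant whose value may change.

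\section{Main Results}\label{sec:main}

The following three assumptions are in force throughout. They are implied by Assumptions 2.1, 2.2 and 2.7 of \cite{HRSS}, which ask for more smoothness.

\begin{assum}\label{as:F}
The function $F$ is of class $\mathcal C^1$, and it is convex along the segments $(1-\lambda)m+\lambda m'$ of $\cP$.
\end{assum}

\begin{assum}\label{as:U}
The function $U$ is of class $C^2$, $\nabla U$ is Lipschitz, and $\int e^{-U}\dd x=1$. For some $C_U>0$ and $C_U'\in\R$ we have $\nabla U(x)\cdot x\ge C_U|x|^2+C_U'$ on $\R^d$.
\end{assum}

\begin{assum}\label{as:D}
On $\cP_2\times\R^d$, the derivative $D_mF$ exists and is bounded and Lipschitz, and $\nabla D_mF$ exists and is continuous.
\end{assum}

For each $m_0\in\cP_2$, equation \eqref{eq:mfl} has a unique solution (Theorem \ref{thm:wp}). We say that $m_0$ is \emph{invariant} if $m_t=m_0$ for all $t\ge0$.

\begin{thm}\label{thm:main}
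For every $\sigma>0$ the function $V^\sigma$ has a unique minimiser $m^*$ on $\cP$. It belongs to $\cP_2$ and is invariant for \eqref{eq:mfl}. For every $m_0\in\cP_2$,
\[
\lim_{t\to\infty}\cW_2(m_t,m^*)=0.
\]
\end{thm}

This contains \cite[Theorem 2.11]{HRSS}, where $m_0$ has a moment of some order $p>2$. Initial laws in $\cP_2$ can also be reached by the logarithmic Sobolev route \cite{CRW}.

The process $(X_{2t/\sigma^2})_{t\ge0}$ solves \eqref{eq:mfl} with $(F,\sigma)$ replaced by $(2F/\sigma^2,\sqrt2)$, and this replacement multiplies the free energy by a positive constant. \emph{From now on we take $\sigma=\sqrt2$}, and we write
\[
V:=F+H,\qquad b(m,x):=D_mF(m,x)+\nabla U(x),\qquad b_t:=b(m_t,\cdot).
\]
Thus $\dd X_t=-b_t(X_t)\dd t+\sqrt2\,\dd W_t$. The drift $b$ is Lipschitz, $|b(m,x)|\le C(1+|x|)$, and $\nabla b$ is bounded and continuous.

A \emph{test field} is a compactly supported $C^2$ map $v:\R^d\to\R^d$. For such a field define
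\begin{equation}\label{eq:A}
A_v(m):=\int_{\R^d}\big(\nabla\cdot v(x)-b(m,x)\cdot v(x)\big)\,m(\dd x),\qquad m\in\cP_2.
\end{equation}
The integrand is Lipschitz in $(m,x)$, so $A_v$ is Lipschitz on $\cP_2$. The theorem will follow from a static statement and a dynamic one.

\begin{prop}\label{prop:foc}
If $\mu\in\cP_2$ and $A_v(\mu)=0$ for every test field $v$, then $\mu$ is the unique minimiser of $V$ on $\cP$.
\end{prop}

\begin{prop}\label{prop:L2}
If $m_0\in\cP_2$, then $\int_1^\infty A_v(m_t)^2\,\dd t<\infty$ for every test field $v$.
\end{prop}

\section{Application to Neural Networks}\label{sec:nn}

We recall the example that motivates the assumptions \cite[Corollary 3.3]{HRSS}. A neuron with parameter $x=(c,\alpha)\in\R\times\R^{d-1}$ maps an input $z$ to $\hat\varphi(x,z):=\ell(c)\varphi(\alpha\cdot z)$. Given a loss $\Phi$ and a data law $\nu$, put
\[
h(m,z):=\int\hat\varphi(x,z)\,m(\dd x),\qquad F(m):=\int\Phi\big(y-h(m,z)\big)\,\nu(\dd y,\dd z).
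\]

\begin{cor}
Let $\Phi\in C^2(\R)$ be convex, let $\ell,\varphi\in C_b^2(\R)$, and let $\nu$ have compact support. Then Theorem \ref{thm:main} applies to $F$, for any $U$ as in Assumption \ref{as:U}.
\end{cor}

\begin{proof}
The function $h$ is bounded, linear in $m$, and $\cW_2$-Lipschitz in $m$ uniformly on the support of $\nu$. Hence $F$ is convex, and the remaining conditions can be read off from
\[
\dF(m,x)=-\int\Phi'\big(y-h(m,z)\big)\hat\varphi(x,z)\,\nu(\dd y,\dd z).\qedhere
\]
\end{proof}

\section{Free Energy Function}\label{sec:free}

The last display of the next proof is the lower half of the entropy sandwich of \cite{NWS,Chizat}.

\begin{proof}[Proof of Proposition \ref{prop:foc}]
The function $f:=\dF(\mu,\cdot)$ is bounded and of class $C^2$, and $b(\mu,\cdot)=\nabla(f+U)$. For $u\in C_c^\infty(\R^d;\R^d)$, the test field $v=e^{f+U}u$ gives
\[
0=A_v(\mu)=\int(\nabla\cdot u)\,e^{f+U}\,\dd\mu.
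\]
So the locally finite measure $e^{f+U}\mu$ has zero distributional gradient, and is a multiple of Lebesgue measure. That is, $\mu=\kappa e^{-f-U}\dd x$ for some $\kappa>0$.

Let $m\in\cP$. Convexity, \eqref{eq:der} and dominated convergence give
\[
F(m)-F(\mu)\ge\lim_{\varepsilon\downarrow0}\frac{F(\mu+\varepsilon(m-\mu))-F(\mu)}{\varepsilon}=\int f\,\dd(m-\mu).
\]
Since $f$ is bounded, $H(m)=H(m|\mu)-\int f\,\dd m+\log\kappa$, where both sides may be $+\infty$. In particular $H(\mu)=-\int f\,\dd\mu+\log\kappa$ is finite. Therefore
\[
V(m)-V(\mu)\ge H(m|\mu),
\]
and the right-hand side is positive for $m\ne\mu$.
\end{proof}

\section{Mean-Field Langevin Equation}\label{sec:mfl}

For the rest of the proof fix $m_0\in\cP_2$. We need two routine facts about the flow. The first uses the standard device of subtracting an Ornstein--Uhlenbeck process.

\begin{lem}\label{lem:compact}
The set $\{m_t:t\ge0\}$ is relatively compact in $\cP_2$, and in particular $\sup_t\E|X_t|^2<\infty$. The map $t\mapsto m_t$ is uniformly continuous for $\cW_2$.
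\end{lem}

\begin{proof}
Let $\dd O_t=-O_t\,\dd t+\sqrt2\,\dd W_t$ with $O_0=0$. Then $O_t$ is a centred Gaussian vector with covariance at most the identity. The process $R:=X-O$ satisfies $\dot R_t=O_t-b_t(R_t+O_t)$. As $D_mF$ is bounded and $\nabla U$ is Lipschitz, $|\dot R_t+\nabla U(R_t)|\le C(1+|O_t|)$. By Assumption \ref{as:U} and Young's inequality,
\[
\frac{\dd}{\dd t}|R_t|^2\le-C_U|R_t|^2+C(1+|O_t|^2).
\]
Hence
\[
|X_t|^2\le2|X_0|^2+2|O_t|^2+C\int_0^te^{-C_U(t-s)}(1+|O_s|^2)\,\dd s.
\]
The first term on the right is a fixed integrable variable, and the other two are bounded in $L^2$ uniformly in $t$. So $(|X_t|^2)_{t\ge0}$ is uniformly integrable, which is the first claim. It follows that $\sup_t\E|b_t(X_t)|^2<\infty$, and so
\[
\cW_2(m_s,m_t)\le\|X_t-X_s\|_{L^2}\le C|t-s|+\sqrt{2d\,|t-s|}.\qedhere
\]
\end{proof}

The second fact is It\^o's formula along a flow of measures, see \cite[Chapter 5]{CD}, for the energy without its entropy term,
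\[
G(m):=F(m)+\int U\,\dd m.
\]

\begin{lem}\label{lem:chain}
The function $t\mapsto G(m_t)$ is bounded and of class $C^1$, with
\[
\frac{\dd}{\dd t}G(m_t)=\E\big[\nabla\cdot b_t(X_t)-|b_t(X_t)|^2\big].
\]
\end{lem}

\begin{proof}
The function $F$ is bounded by \eqref{eq:der}, and $|U(x)|\le C(1+|x|^2)$. So $G(m_t)$ is bounded by Lemma \ref{lem:compact}. Set
\[
K(\mu,r):=\E\big[\nabla\cdot b(\mu,X_r)-b(\mu,X_r)\cdot b_r(X_r)\big].
\]
Since $\E\sup_{r\le T}|X_r|^2<\infty$ for every $T$, dominated convergence shows that $K$ is continuous on $\cP_2\times[0,\infty)$. Fix $s\neq t$ and let $\mu^\lambda:=m_t+\lambda(m_s-m_t)$. By \eqref{eq:der} and It\^o's formula for the fixed $C^2$ function $\dF(\mu^\lambda,\cdot)+U$,
\[
G(m_s)-G(m_t)=\int_0^1\!\int_t^sK(\mu^\lambda,r)\,\dd r\,\dd\lambda.
\]
Divide by $s-t$ and let $s\to t$. Since $\cW_2(\mu^\lambda,m_t)\le\cW_2(m_s,m_t)\to0$, the limit is $K(m_t,t)$.
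\end{proof}

\section{Convergence to the Invariant Measure}\label{sec:conv}

The main step compares $X$ with a diffusion that has an arbitrary drift $w$.

\begin{lem}\label{lem:key}
There is a constant $C_0$ such that, for every $T>1$ and every continuous $w:[1,T]\times\R^d\to\R^d$ with $\nabla w$ bounded and continuous,
\begin{equation}\label{eq:key}
\int_1^T\E\Big[\nabla\cdot w_t(X_t)-\frac14\big|w_t(X_t)+b_t(X_t)\big|^2\Big]\dd t\le C_0.
\end{equation}
\end{lem}

\begin{proof}
\emph{Step 1.} We use the time interval $[0,1]$ to give the process a uniform starting point. Let $\xi$ be uniform on $[0,1]^d$ and independent of $(X_0,W)$, and put $Y_t:=X_t+(1-t)^+(\xi-X_0)$. Then $Y_0=\xi$, $Y_t=X_t$ for $t\ge1$, and
\[
\dd Y_t=\beta_t\,\dd t+\sqrt2\,\dd W_t,\qquad\beta_t:=-b_t(X_t)+(X_0-\xi)\mathbf 1_{\{t<1\}}.
\]

\emph{Step 2.} We change the drift of $Y$ to $w$. Set $w_t:=0$ for $t<1$, and
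\[
\theta_t:=\frac{w_t(Y_t)-\beta_t}{\sqrt2},\qquad
D:=\exp\Big(\int_0^T\theta_t\cdot\dd W_t-\frac12\int_0^T|\theta_t|^2\dd t\Big).
\]
The fields $b$ and $w$ have linear growth, so Gronwall's lemma gives $|\theta_t|\le C_{T,w}(1+|X_0|+\sup_{s\le t}|W_s|)$. Girsanov's theorem (Theorem \ref{thm:gir}, with $\eta=(X_0,\xi)$) therefore applies. Under $\dd\bQ:=D\,\dd\bP$ the variable $\xi$ is still uniform, $B:=W-\int_0^\cdot\theta_s\dd s$ is a Brownian motion independent of $\xi$, and $Y=Z^\xi$. Here $Z^x$ is the solution, path by path, of
\[
Z_t^x=x+\int_0^tw_s(Z_s^x)\,\dd s+\sqrt2\,B_t.
\]

\emph{Step 3.} For a fixed path of $B$, the function $Z^x-\sqrt2B$ equals $x$ on $[0,1]$ and solves the ordinary differential equation $\dot z_t=w_t(z_t+\sqrt2B_t)$ on $[1,T]$. By Liouville's formula (Theorem \ref{thm:liou}), $x\mapsto Z_T^x$ is a diffeomorphism with Jacobian determinant $\exp\int_1^T\nabla\cdot w_t(Z_t^x)\dd t$. Integrating out $\xi$ and changing variables, we get
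\[
\E\Big[D\exp\Big(\int_1^T\nabla\cdot w_t(X_t)\,\dd t-U(X_T)\Big)\Big]
=\E^{\bQ}\int_{[0,1]^d}e^{-U(Z_T^x)}\det\nabla Z_T^x\,\dd x
\le\int_{\R^d}e^{-U(y)}\dd y=1.
\]
Since $\E\int_0^T|\theta_t|^2\dd t<\infty$, we have $\E\log D=-\frac12\E\int_0^T|\theta_t|^2\dd t$. Jensen's inequality now yields
\[
\E\int_1^T\nabla\cdot w_t(X_t)\,\dd t-\frac12\,\E\int_0^T|\theta_t|^2\dd t\le\E\,U(X_T).
\]
Finally, $\frac12|\theta_t|^2$ equals $\frac14|w_t(X_t)+b_t(X_t)|^2$ for $t\ge1$, and $\frac14|\beta_t|^2$ for $t<1$. So \eqref{eq:key} holds with
\[
C_0:=\sup_{t\ge0}\E\,U(X_t)+\frac14\,\E\int_0^1|\beta_t|^2\dd t.
\]
This constant is finite by Lemma \ref{lem:compact}, and it depends on neither $T$ nor $w$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:L2}]
As $A_v$ is linear in $v$, we may assume $|v|\le1$. The function $a(t):=A_v(m_t)$ is continuous, so Lemma \ref{lem:key} applies to
\begin{equation}\label{eq:choice}
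w_t:=b_t+2a(t)\,v.
\end{equation}
By Lemma \ref{lem:chain} and \eqref{eq:A}, the integrand in \eqref{eq:key} is
\begin{align*}
\int\Big(\nabla\cdot b_t+2a(t)\nabla\cdot v-|b_t+a(t)v|^2\Big)\dd m_t
&=\frac{\dd}{\dd t}G(m_t)+2a(t)^2-a(t)^2\int|v|^2\dd m_t\\
&\ge\frac{\dd}{\dd t}G(m_t)+a(t)^2.
\end{align*}
Hence $\int_1^Ta(t)^2\dd t\le C_0+G(m_1)-G(m_T)$, which is bounded in $T$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
\emph{Step 1: convergence.} Let $v$ be a test field. The function $t\mapsto A_v(m_t)$ is uniformly continuous by Lemma \ref{lem:compact}, and square integrable by Proposition \ref{prop:L2}. So it tends to $0$ (Barbalat's lemma): otherwise its modulus would exceed some $\varepsilon>0$ on infinitely many disjoint intervals of equal length.

By Lemma \ref{lem:compact}, $m_t$ has a limit point in $\cP_2$ as $t\to\infty$. Every such point $\mu$ satisfies $A_v(\mu)=0$ for all $v$, because $A_v$ is continuous. By Proposition \ref{prop:foc}, $V$ has a unique minimiser $m^*$, and $\mu=m^*$. A relatively compact curve with a single limit point converges, so $\cW_2(m_t,m^*)\to0$.

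\emph{Step 2: invariance.} Since $b$ is Lipschitz, any two solutions $X'$ and $X''$ driven by the same Brownian motion satisfy
\[
\|X'_t-X''_t\|_{L^2}\le\|X'_0-X''_0\|_{L^2}+C\int_0^t\|X'_r-X''_r\|_{L^2}\,\dd r.
\]
Start them from an optimal coupling of $m_s$ and $m^*$. Their laws at time $t$ are $m_{s+t}$ and $m_t^*$, where $(m_t^*)$ is the flow issued from $m^*$. Gronwall's lemma gives $\cW_2(m_{s+t},m_t^*)\le e^{Ct}\cW_2(m_s,m^*)$. Letting $s\to\infty$, we obtain $m_t^*=m^*$.
\end{proof}

\begin{rem}
The following formal computation plays no part in the proof, but it explains \eqref{eq:choice}. If $m_t$ has a smooth positive density, the integrand in \eqref{eq:key} is largest at $w_t=b_t-2(b_t+\nabla\log m_t)$, where it equals $-\frac{\dd}{\dd t}\int m_t\log m_t\,\dd x$. This choice leads to the dissipation identity, and it is the one that requires regularity. In \eqref{eq:choice} the unknown field $b_t+\nabla\log m_t$ is replaced by a multiple of a single test field.
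\end{rem}

\appendix

\section{Appendix}

These are the three textbook results quoted above, in the form in which we use them.

\begin{thm}[Well-posedness, {\cite[Theorem 4.21]{CD}}]\label{thm:wp}
Let $b:\cP_2\times\R^d\to\R^d$ be Lipschitz, and let $X_0\in L^2$ be independent of $W$. Then $\dd X_t=-b(\mathrm{Law}(X_t),X_t)\dd t+\sigma\dd W_t$ has a unique strong solution with $\E\sup_{t\le T}|X_t|^2<\infty$ for all $T$. Its law depends only on the law of $X_0$.
\end{thm}

\begin{thm}[Girsanov's theorem under Bene\v{s}' condition]\label{thm:gir}
Let $\eta$ be a random vector independent of $W$. Let $\theta$ be progressively measurable for the filtration generated by $\eta$ and $W$, with $|\theta_t|\le C(1+|\eta|+\sup_{s\le t}|W_s|)$ on $[0,T]$. Then
\[
\dd\bQ:=\exp\Big(\int_0^T\theta_t\cdot\dd W_t-\frac12\int_0^T|\theta_t|^2\dd t\Big)\dd\bP
\]
is a probability measure. Under $\bQ$ the law of $\eta$ is unchanged, and $W-\int_0^\cdot\theta_s\dd s$ is a Brownian motion on $[0,T]$ independent of $\eta$.
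\end{thm}

This is \cite[Theorem 3.5.1 and Corollary 3.5.16]{KS}, applied conditionally on $\eta$.

\begin{thm}[Liouville's formula, {\cite[Chapter V, Section 3]{Hartman}}]\label{thm:liou}
Let $g:[1,T]\times\R^d\to\R^d$ be continuous, with $\nabla g$ bounded and continuous. Let $z^x$ solve $\dot z_t=g_t(z_t)$ with $z_1=x$. Then $x\mapsto z_T^x$ is a $C^1$ diffeomorphism of $\R^d$, and $\det\nabla z_T^x=\exp\int_1^T\nabla\cdot g_t(z_t^x)\,\dd t$.
\end{thm}

\end{document}
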